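\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ri}{{\rm i}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf The Mermin--Wagner theorem\\[0.1cm] for arbitrary short-range conserved charges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent
A continuous symmetry of a short-range two-dimensional system cannot be spontaneously broken at positive temperature. For quantum lattice systems, the existing proofs concern symmetries which act site by site. Many lattice symmetries are not of this kind: their generator is itself an interacting Hamiltonian, whose terms need not commute and whose flow need not be periodic. We prove the theorem for all such symmetries. If two short-range interactions on the square lattice commute, then every Kubo--Martin--Schwinger state of one is invariant under the flow of the other. Moreover, correlations of charged observables decay at least as a power of the distance, with an exponent proportional to the temperature when the latter is small. No translation invariance, clustering or uniqueness is assumed, and the interactions may have power-law tails down to the known threshold. It follows that continuous symmetries acting by translation-invariant quantum cellular automata are unbroken in two dimensions, and that planar generalised Gibbs ensembles are always stationary. In higher dimensions we obtain the corresponding Goldstone theorem. The power law is proved without complex rotations, which are not available for general charges.

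\tableofcontents

\section{Introduction}

In two dimensions, a slow twist of an order parameter costs arbitrarily little free energy, and thermal fluctuations therefore restore any continuous symmetry. This is the content of the theorem of Mermin and Wagner \cite{MW} and Hohenberg \cite{Hoh}. It has since been strengthened in two directions. First, every infinite-volume equilibrium state is invariant under the symmetry \cite{DS,FP,KLS,BPK,FVV}. Second, correlations of observables which carry charge are bounded by a power of the distance. This was found by McBryan and Spencer \cite{MS} for classical spins, and extended to quantum systems by Koma and Tasaki \cite{KT}; see \cite{BFU} for a general quantum result and \cite{ISV,GV} for general classical ones. Recent work treats dipole and higher multipole symmetries \cite{KS,FSW}.

In the quantum lattice systems covered by these works, the generator of the symmetry is a sum of single-site operators. Symmetries which are not on-site have, however, become a standard part of the subject. They include the $U(1)$ ``pivot'' symmetries found at transitions between symmetry-protected phases \cite{TTVV}, lattice versions of chiral symmetries \cite{CPS,GT}, and group actions by locality-preserving automorphisms \cite{KSop}. More broadly, any extensive conserved quantity
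\[
 Q=\sum_X q_X,\qquad [H,Q]=0,
\]
with terms $q_X$ supported on finite sets $X$, generates a continuous symmetry $\gamma_s$ of the Hamiltonian $H$. For the higher charges of a solvable model, $\gamma_s$ spreads observables just as a time evolution does. Can such a symmetry be broken in two dimensions? To our knowledge this has not been decided.

The usual proofs do not answer the question, for two reasons. Both involve the charge $Q_f$ smeared with a slowly varying function $f$. The first is that they bound the energy cost $[Q_f,[H,Q_f]]$ of a twist, in norm, by the Dirichlet energy $\sum|\nabla f|^2$. This relies on the current of $Q$ being neutral under $Q$. If the flow is periodic one may hope to arrange this by averaging, but for a general charge there is a term of first order in $\nabla f$. The second is that the power law is obtained by conjugating with the non-unitary operator $e^{Q_f}$, where $f$ grows like the logarithm of the distance. If the $q_X$ do not commute, this is an evolution over a long imaginary time, and in two dimensions such evolutions can diverge in finite time \cite{Bouch}.

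Here we prove that both conclusions nevertheless hold. For every short-range conserved charge on $\Z^2$, and every equilibrium state $\omega$ at inverse temperature $\beta<\infty$,
\begin{equation}\label{intro}
 \omega\circ\gamma_s=\omega,\qquad |\omega(AB)|\le K\,\|B\|\,R^{-c/(1+\beta)} .
\end{equation}
In the second relation $A$ is an observable of unit charge located near the origin, and $B$ is any observable supported at distance at least $R$.

There are two ingredients. The first is an operator identity, which shows that the first-order term in the energy cost is a time derivative. It is the time derivative of the current that $Q$ carries under \emph{its own} flow, and so it drops out in equilibrium. The second replaces the complex rotation. We perform one infinitesimal real rotation in each of about $\log R$ nested annuli. This expresses $\omega(AB)$ as a mixed derivative with respect to sources coupled to the currents through the annuli. The operator identity controls the free energy in the presence of the sources, and Cauchy's inequality then gains a fixed factor per annulus.

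Section \ref{sectsetting} fixes the setting, section \ref{sectmain} states the results, and section \ref{sectappl} describes their consequences. The operator identity is derived in section \ref{sectdouble}, and the theorems are proved in section \ref{sectproof}. Two appendices supply the facts we need on perturbed equilibrium states and on flows of cellular automata.

\section{Quantum lattice systems and equilibrium states}\label{sectsetting}

Each site of $\Z^d$ carries a finite-dimensional Hilbert space. We write $\A_X$ for the algebra of observables supported in $X$. An observable is local if $X$ can be taken finite, and $\A$ is the norm closure of the local observables. Distances are measured in the maximum norm, and $\tr$ is the normalised trace on $\A$.

\subsection{Interactions and conserved charges}

Fix a number $p>\max(2,d)$ and put $\ep=p-2$. An \emph{interaction} is a family $\Phi=(\Phi_X)$ of self-adjoint elements $\Phi_X\in\A_X$, indexed by the finite nonempty sets, such that
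\begin{equation}\label{norm}
 \|\Phi\|_*=\sup_x\sum_{X\ni x}|X|^3(1+\diam X)^p\,\|\Phi_X\|<\infty .
\end{equation}
This is what we mean by short range. Translation invariance is not required.

We use the following form of the Lieb--Robinson theorem \cite{NOS}. The finite-volume evolutions of $\Phi$ converge strongly to a strongly continuous group of automorphisms $\alpha_s$ of $\A$, called the flow of $\Phi$. For local $A\in\A_X$ and $O\in\A_Y$,
\begin{equation}\label{LR}
 \|[\alpha_s(A),O]\|\le Ce^{C|s|}\|A\|\|O\|\sum_{x\in X,\,y\in Y}(1+|x-y|)^{-p}.
\end{equation}
Here and below, $C$ and $c$ are positive constants depending only on $d$, $p$ and upper bounds for the norms \eqref{norm} of the interactions involved.

Throughout, $H=(h_Z)$ and $Q=(q_X)$ are two interactions, with flows $\tau_t$ and $\gamma_s$. The generator of $\gamma_s$ is denoted by $\delta$. We assume that $Q$ is \emph{conserved}, in the sense that
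\begin{equation}\label{cons}
 \sum_{X,Z}\big[[q_X,h_Z],O\big]=0\qquad\text{for every local }O .
\end{equation}
By the Jacobi identity, \eqref{cons} says that the two generators commute on local observables. In particular it holds whenever the two flows commute. No individual term of $H$ or of $Q$ is assumed to be invariant under either flow.

Absolute convergence of \eqref{cons}, and of the nested commutators below, follows from one estimate. Consider terms $\Phi^1_{X_1},\ldots,\Phi^n_{X_n}$ of $n\le4$ given interactions. Call $(X_1,\ldots,X_n)$ a \emph{cluster} if its intersection graph is connected, and write $U=\bigcup_iX_i$ and $w=\prod_i\|\Phi^i_{X_i}\|$. A nested commutator of these terms vanishes unless they form a cluster, and its norm is at most $8w$. For every site $z$,
\begin{equation}\label{cluster}
 \sum_{\text{clusters with }U\ni z}w\,(1+\diam U)^p\le C .
\end{equation}
To see this, use $1+\diam U\le\prod_i(1+\diam X_i)$, and choose a spanning tree rooted at a set containing $z$. Sum over the sets starting from the leaves. The sum over a set which meets its parent $X$ costs a factor $C|X|$. As there are at most three children, these factors are absorbed by \eqref{norm}.

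Charged observables are in general not strictly local, so we need a slightly larger class. We call $A\in\A$ \emph{localised} if there is a number $a\ge\|A\|$ such that
\begin{equation}\label{loc}
 \|[A,O]\|\le a\,\|O\|\sum_{y\in Y}(1+|y|)^{-p}\qquad\text{for all finite $Y$ and all }O\in\A_Y .
\end{equation}
The least such number is denoted $a(A)$. Local observables are localised. By \eqref{LR} so are their images under $\gamma_s$, uniformly for bounded $s$. If $A$ is localised, then
\[
 \delta(A)=\sum_X\ri[q_X,A].
\]
Indeed the series converges absolutely, so one can pass to the limit in the integrated finite-volume Heisenberg equation. We say that $A$ has \emph{charge} $\nu\in\R$ if $\delta(A)=\ri\nu A$. For example, if $\gamma_{2\pi}$ is the identity, $\nu$ is an integer and $A_0$ is local, then $\int_0^{2\pi}e^{-\ri\nu s}\gamma_s(A_0)\,ds$ is localised and has charge $\nu$.

\subsection{Equilibrium states and complex sources}

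An equilibrium state of an interaction $H'$ is a state satisfying the Kubo--Martin--Schwinger (KMS) condition for its flow, at an inverse temperature $0<\beta<\infty$ \cite{BR}.

Let $\D$ be the set of sums $G=\sum_nG_n$ with $G_n\in\A_{X_n}$ self-adjoint and $\sum_n|X_n|\,\|G_n\|<\infty$. For $G\in\D$ and an interaction $\Phi$, the series $[G,\Phi]=\sum_Z[G,\Phi_Z]$ converges absolutely.

We shall need the infinite-volume counterpart of the unnormalised expectation
\[
 O\mapsto \tr(e^{-\beta(H'+V)}O)/\tr(e^{-\beta H'})
\]
for perturbations $V$ that need not be self-adjoint. We write $\re V=(V+V^*)/2$.

\begin{lemma}\label{lemsource}
Let $\omega$ be a KMS state of $H'$. There are linear functionals $\omega_V$ on $\A$, one for each $V\in\A$, such that $\omega_0=\omega$ and $V\mapsto\omega_V(O)$ is entire on every finite-dimensional subspace. With the notation $\p_W\omega_V=\frac{d}{dz}\omega_{V+zW}|_{z=0}$, they have the following properties.
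\begin{itemize}
\item[(a)] If $V$ is self-adjoint, then $\omega_V$ is positive, $\omega_V(1)>0$, and $\p_W\omega_V(1)=-\beta\,\omega_V(W)$.
\item[(b)] For all $V,W,O\in\A$,
\begin{equation}\label{bern}
 |\omega_V(O)|\le\|O\|\,\omega_{\re V}(1),\qquad
 |\p_W\omega_V(O)|\le e\beta\|W\|\|O\|\,\omega_{\re V}(1).
\end{equation}
\item[(c)] For $G\in\D$ and $V,O\in\A$,
\begin{equation}\label{ward}
 \omega_V(\ri[G,O])=-\p_W\omega_V(O),\qquad\text{where } W=\ri[G,H']+\ri[G,V].
\end{equation}
\item[(d)] For $G\in\D$ and $O\in\A$, Bogoliubov's inequality holds:
\begin{equation}\label{bog}
 |\omega([G,O])|^2\le\frac\beta2\,\omega(OO^*+O^*O)\;\omega\big(\ri[G,\ri[G,H']]\big).
\end{equation}
\end{itemize}
\end{lemma}

These are standard facts for matrices, and appendix \ref{appsource} carries them over to arbitrary KMS states. Taking $O=1$ in \eqref{ward} gives the stationarity relation
\begin{equation}\label{stat}
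 \omega_V\big(\ri[G,H']+\ri[G,V]\big)=0\qquad(V=V^*,\ G\in\D).
\end{equation}

\section{Main results: restoration of the symmetry}\label{sectmain}

In this section $Q$ is any conserved charge of $H$. We write $\A_{\ge R}$ for the closed algebra generated by the sites with $|x|\ge R$.

\begin{theorem}[Invariance]\label{thinv}
Let $d=2$ and let $\omega$ be a KMS state of $H$. Then $\omega\circ\gamma_s=\omega$ for all $s\in\R$. Moreover, for every localised $A$, every $R\ge2$ and every $B\in\A_{\ge R}$,
\begin{equation}\label{logdecay}
 |\omega(\delta(A)B)|\le C\,a(A)\|B\|\Big(\frac{1+\beta}{\log R}\Big)^{1/2}.
\end{equation}
\end{theorem}

For charged observables the logarithm improves to a power. We allow a perturbation which breaks the symmetry explicitly, as this requires no extra work. A general flow need not have any observables of nonzero charge, and the second part of the theorem is a statement of the same strength which does not refer to them.

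\begin{theorem}[Power-law decay]\label{thpower}
Let $d=2$.
\begin{itemize}
\item[(i)] Let $\Phi$ be any interaction with $\|\Phi\|_*\le1$, let $\lambda\in\R$, and let $\omega$ be a KMS state of $H+\lambda\Phi$. Let $A$ be localised with charge $\nu\neq0$, and put $\nu_0=\min(1,|\nu|)$. Then for all $R\ge1$ and $B\in\A_{\ge R}$,
\begin{equation}\label{power}
 |\omega(AB)|\le K\,a(A)\|B\|\,\big(R^{-\xi}+|\lambda|R^2\big),\qquad \xi=\frac{c\,\nu_0^3}{1+\beta}.
\end{equation}
The constant $K$ depends only on $\beta$, $\nu_0$, $p$ and bounds for $\|H\|_*$ and $\|Q\|_*$.
\item[(ii)] Suppose that all terms of $H$ and $Q$ have diameter at most $r$, where $r\ge1$, and let $\omega$ be a KMS state of $H$. For every $\theta\in(0,1]$ there is $M>1$, with $\log M\le C(1+\beta)\theta^{-3}$, such that
\begin{equation}\label{powerk}
 |\omega(\delta^k(A)B)|\le\theta^k\|A\|\|B\|
\end{equation}
for all $k\ge1$, all $A$ supported in $\{|x|\le r\}$ and all $B\in\A_{\ge10rM^k}$.
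\end{itemize}
\end{theorem}

The observable $B$ may depend on the entire exterior of the ball, and no constant involves the size of its support. For compact groups, the theorem gives a power law for all local observables.

\begin{corollary}\label{corgroup}
Let $d=2$, and let $g\mapsto\gamma_g$ be an action on $\A$ of a compact connected Lie group. Suppose that for each $\zeta$ in the Lie algebra, $\gamma_{\exp s\zeta}$ is the flow of a conserved interaction $Q^\zeta$, with $\|Q^\zeta\|_*$ bounded on bounded sets of $\zeta$. Then there is $c'>0$, independent of $\beta$, such that for every KMS state of $H$ and every local $A$,
\[
 \sup_g\big|\omega(\gamma_g(A)B)-\omega(AB)\big|\le K_{A,\beta}\,\|B\|\,R^{-c'/(1+\beta)}\qquad(R\ge1,\ B\in\A_{\ge R}).
\]
\end{corollary}

In higher dimensions the symmetry can be broken, but only at the price of slowly decaying correlations. For earlier forms of this statement see \cite{LPW,Martin}.

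\begin{theorem}[Goldstone theorem]\label{thgold}
Let $d\ge3$ and let $\omega$ be a KMS state of $H$. Let $A_x$, $x\in\Z^d$, be self-adjoint, of norm at most one, and supported within a fixed distance of $x$. If $\omega(\delta(A_x))\ge\mu>0$ for all $x$, then for all large $L$
\[
 \sum_{|x|,|y|\le L}\big(\omega(A_xA_y)-\omega(A_x)\omega(A_y)\big)\ge\frac{c\mu^2}{\beta}\,L^{d+2}.
\]
In particular the connected correlations are not uniformly $o(|x-y|^{2-d})$.
\end{theorem}

\medskip
\noindent\emph{Derivation of Corollary \ref{corgroup} from Theorem \ref{thpower}.}
Every group element lies in a conjugate of a fixed maximal torus. It is therefore a product of a bounded number of factors $\exp s\zeta$, with $\exp2\pi\zeta=1$ and $\zeta$ in a bounded set. By telescoping, it suffices to bound the variation in $s$ of $\omega(A(s)B)$, where
\[
 A(s)=\gamma_{\exp s\zeta}\,\gamma_g(A)=\gamma_g\,\gamma_{\exp s\zeta'}(A),\qquad \zeta'={\rm Ad}_{g^{-1}}\zeta ,
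\]
uniformly in $g$ and $\zeta$. Every group element is the exponential of an element of a bounded set, so $a(A(s))$ is uniformly bounded by \eqref{LR}. The second expression and \eqref{norm} show that $A(s)$ has a uniformly bounded second derivative. Its Fourier coefficients $A_\nu$, $\nu\in\Z$, thus have charge $\nu$ under $Q^\zeta$, bounded $a(A_\nu)$, and norm $O(\nu^{-2})$. Apply \eqref{power} with $\lambda=0$ and $\nu_0=1$. The variation is at most a constant times $\|B\|\sum_{\nu\ne0}\min(R^{-\xi},\nu^{-2})$, which is $O(\|B\|R^{-\xi/2})$. \qed

\section{Applications and examples}\label{sectappl}

\subsection{Symmetries acting by cellular automata}

A lattice symmetry is often specified by its automorphisms, with no generator given. An automorphism $\gamma$ is a quantum cellular automaton of spread $\ell$ if, for each $x$, the algebra $\gamma(\A_{\{x\}})$ is supported within distance $\ell$ of $x$.

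\begin{corollary}\label{corqca}
Let a connected Lie group act strongly continuously on a spin system on $\Z^2$, by translation-invariant quantum cellular automata whose spread is bounded near the identity. If the action commutes with $\tau_t$, then it leaves every KMS state of $H$ invariant.
\end{corollary}

Indeed, the group is generated by its one-parameter subgroups. Appendix \ref{appqca} shows that each of them is the flow of a finite-range interaction, so Theorem \ref{thinv} applies. The appendix also shows that every local observable is a finite sum of local observables of definite charge under such a subgroup. The charged components obey \eqref{power}. The group need not be compact, and the action need not be conjugate to an on-site one.

\subsection{Generalised Gibbs ensembles}

Condition \eqref{cons} is symmetric in the two interactions. Let $Q_1,\ldots,Q_n$ be conserved charges of a Hamiltonian $H$. A generalised Gibbs ensemble is a KMS state of a real linear combination $W$ of them. If there are several such states, the time evolution could move them around, and this happens in three dimensions. Take for $W$ the quantum XY model at low temperature, which has long-range order \cite{DLS}, and let $H$ be $W$ plus a uniform field along the symmetry axis. The ordered states of $W$ then precess for ever.

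Theorem \ref{thinv}, applied with $W$ as the Hamiltonian and $H$ as the charge, excludes this in the plane: \emph{on $\Z^2$, every generalised Gibbs ensemble built from finitely many short-range conserved charges is stationary}. The charges need not commute with one another, and the statement includes points of phase coexistence.

Kitaev's honeycomb model \cite{Kitaev} illustrates the kind of charge that is now covered. Its Hamiltonian is a Majorana bilinear in a static gauge field. The odd powers of the hopping matrix define further gauge-invariant bilinears, which are finite-range spin interactions with non-commuting terms. They commute with the Hamiltonian, and continue to do so if any short-range interaction between the plaquette fluxes is added.

\subsection{Weak explicit breaking}

Take $B=1$ in \eqref{power} and choose $R=|\lambda|^{-1/(2+\xi)}$. Every KMS state of $H+\lambda\Phi$ with $0<|\lambda|\le1$ then satisfies
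\begin{equation}
 |\omega(A)|\le2K\,a(A)\,|\lambda|^{\xi/(2+\xi)} .
\end{equation}
Thus an order parameter vanishes at least as a power of the symmetry-breaking perturbation. This holds for a field coupled to $A$, and equally for an anisotropy which leaves a discrete subgroup to be broken spontaneously.

\subsection{Long-range interactions}

In two dimensions, pair couplings of size $|x-y|^{-\alpha}$ satisfy \eqref{norm} for some $p>2$ exactly when $\alpha>4$. The threshold cannot be lowered, since on-site continuous symmetries can be broken for $2<\alpha<4$ \cite{FILS}.

Theorem \ref{thpower} also enlarges the class of Hamiltonians for which the power law is known with an on-site symmetry. The complex rotation in \cite{BFU} requires a weight that grows exponentially with the number of sites in an interaction term. Here the polynomial weight \eqref{norm} is enough. For classical spins, the analogous analyticity assumption was removed by probabilistic methods in \cite{ISV,GV}.

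\section{A double-commutator relation}\label{sectdouble}

Choose once and for all a site $x_X$ in each finite set $X$. For a real function $f$ on $\Z^d$ of finite support, write $f_X=f(x_X)$ and define
\begin{equation}\label{defs}
 Q_f=\sum_Xf_X\,q_X,\qquad J_f=\ri[Q_f,H],\qquad
 G_f=\sum_{X,Y}f_Y^2\;\ri[q_X,q_Y].
\end{equation}
These operators are self-adjoint, and $Q_f,G_f\in\D$ by \eqref{norm}.

Both $J_f$ and $G_f$ depend only on differences of $f$. For $G_f$, antisymmetry of the commutator gives
\begin{equation}\label{Ggrad}
 G_f=\frac12\sum_{X,Y}(f_Y^2-f_X^2)\;\ri[q_X,q_Y].
\end{equation}
For $J_f$, conservation \eqref{cons} gives, for any local $O$ and any constant $b$,
\begin{equation}\label{Jgrad}
 [J_f,O]=\sum_{X',Z}(f_{X'}-b)\,\big[\ri[q_{X'},h_Z],O\big].
\end{equation}
Up to signs, $J_f$ is the current of $Q$ under time evolution, tested against $\nabla f$. Likewise $G_f$ is the current of $Q$ under its own flow, tested against $\nabla(f^2)$. Such generalised currents, and their relation to first moments of commutators of densities, are known in hydrodynamics \cite{DY,DD}.

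\begin{lemma}\label{lemdouble}
Let $M_{XY}=\ri[q_X,\ri[q_Y,H]]$. Then
\begin{equation}\label{double}
 \ri[Q_f,J_f]=\frac12\,\ri[G_f,H]+S_f,\qquad S_f=-\frac12\sum_{X,Y}(f_X-f_Y)^2M_{XY}.
\end{equation}
\end{lemma}

\begin{proof}
Conservation \eqref{cons} with $O=q_X$ gives $\sum_YM_{XY}=0$. The Jacobi identity gives $M_{XY}-M_{YX}=\ri[\ri[q_X,q_Y],H]$. Summing over $X$, we obtain
\[
 \sum_XM_{XY}=\sum_X\ri\big[\ri[q_X,q_Y],H\big].
\]
Now insert $2f_Xf_Y=f_X^2+f_Y^2-(f_X-f_Y)^2$ into $\ri[Q_f,J_f]=\sum_{X,Y}f_Xf_YM_{XY}$. The three terms give $0$, $\frac12\ri[G_f,H]$ and $S_f$. All sums converge absolutely by \eqref{cluster}.
\end{proof}

For an on-site charge $G_f$ vanishes, and \eqref{double} is the familiar formula. We apply the lemma to the logarithmic cutoff, with parameters $r,m\ge1$:
\begin{equation}\label{cutoff}
 f(x)=\begin{cases}1,&|x|\le r,\\ 1-m^{-1}\log(|x|/r),&r\le|x|\le e^mr,\\ 0,&|x|\ge e^mr.\end{cases}
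\end{equation}
Put
\[
 \E=\frac1{m^2}\sum_{|z|<e^mr}\frac1{\max(r,|z|)^2}.
\]
Then $\E\le C/m$ if $d=2$, and $\E\le Cr^{d-2}$ in any dimension if $m=1$.

\begin{lemma}\label{lemest}
For the cutoff \eqref{cutoff},
\begin{equation}\label{small}
 \|S_f\|+\|[G_f,J_f]\|\le C\E .
\end{equation}
If $d=2$, $A$ is localised, $R\ge2e^mr$ and $B\in\A_{\ge R}$, then
\begin{equation}\label{act}
 \big\|\ri[Q_f,AB]-\delta(A)B\big\|\le C\,a(A)\|B\|\,r^{-\ep}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a finite set and $z$ a point of $U$ closest to the origin. The oscillation of $f$ on $U$ is zero if $|z|\ge e^mr$, and otherwise is at most
\[
 \frac{\diam U}{m\max(r,|z|)}.
\]
By \eqref{cluster}, the sum over all clusters of $w$ times the squared oscillation on $U$ is therefore at most $C\E$. This bounds $S_f$, which is a sum over clusters $(X,Y,Z)$.

For $[G_f,J_f]$, expand $G_f$ by \eqref{Ggrad}. In each term use \eqref{Jgrad} with $O=[q_X,q_Y]$ and $b=f_X$. The result is a sum over clusters $(X,Y,X',Z)$, with coefficients of modulus $\frac12|f_Y^2-f_X^2|\,|f_{X'}-f_X|$. Since $0\le f\le1$, these are again bounded by the squared oscillation. This proves \eqref{small}.

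For \eqref{act}, the definition \eqref{loc} gives
\[
 \|\ri[Q_f,A]-\delta(A)\|\le a(A)\sum_y(1+|y|)^{-p}\sum_{X\ni y,\ |x_X|>r}\|q_X\| .
\]
The sites with $|y|>r/2$ contribute at most $Ca(A)r^{-\ep}$. For the other sites $\diam X\ge r/2$, so they contribute at most $Ca(A)r^{-p}$. Finally, a set $X$ which contributes to $[Q_f,B]$ has $|x_X|<R/2$ and $\diam X\ge R/2$. Hence $\|[Q_f,B]\|\le C\|B\|R^{2-p}\le C\|B\|r^{-\ep}$.
\end{proof}

\section{Proofs of the theorems of section \ref{sectmain}}\label{sectproof}

\subsection{Invariance and the Goldstone theorem}

Let $\omega$ be a KMS state of $H$. By \eqref{stat} with $V=0$, the first term on the right of \eqref{double} has zero expectation. Bogoliubov's inequality \eqref{bog} and \eqref{small} thus give
\begin{equation}\label{bog2}
 |\omega([Q_f,O])|^2\le C\beta\,\E\;\omega(OO^*+O^*O).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thinv}]
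Since $\|\delta(A)\|\le Ca(A)$, we may assume that $R$ is large. Take $r=\sqrt R$ and $e^mr=R/2$, so that $\E\le C/\log R$. Then \eqref{bog2} with $O=AB$, together with \eqref{act}, gives \eqref{logdecay}.

Setting $B=1$ and letting $R\to\infty$, we find $\omega(\delta(A))=0$ for every localised $A$. If $A_0$ is local, then $\gamma_s(A_0)$ is localised, and so
\[
 \frac d{ds}\,\omega(\gamma_s(A_0))=\omega\big(\delta(\gamma_s(A_0))\big)=0 .
\]
Local observables are dense, hence $\omega\circ\gamma_s=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgold}]
Take $r=2L$, $m=1$ and $O=\sum_{|x|\le L}(A_x-\omega(A_x))$. By \eqref{norm}, $\|\ri[Q_f,A_x]-\delta(A_x)\|\to0$ as $L\to\infty$, uniformly for $|x|\le L$. Thus $|\omega([Q_f,O])|\ge\mu L^d$ for large $L$, and \eqref{bog2} gives $\mu^2L^{2d}\le C\beta L^{d-2}\omega(O^2)$.
\end{proof}

\subsection{The free energy with sources in nested annuli}

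We turn to Theorem \ref{thpower}(i). Now $d=2$, and Lemma \ref{lemsource} is applied with $H'=H+\lambda\Phi$. The operators \eqref{defs} are still defined with $H$. We may assume $|\lambda|R^2\le1$, as otherwise \eqref{power} is trivial.

Let $T\ge1$ and $m\ge1$ be parameters, to be fixed below. Set
\[
 r_j=\sqrt R\,(2e^m)^{j-1},
\]
and let $k\ge0$ be the largest integer with $r_{k+1}\le R$. Then
\begin{equation}\label{kbound}
 k+1\ge\frac{\log R}{4m}.
\end{equation}
For $1\le j\le k$, let $f_j$ be the cutoff \eqref{cutoff} with $r=r_j$. It equals one on $|x|\le r_j$ and vanishes on $|x|\ge r_{j+1}/2$. We write $Q_j,J_j,G_j,S_j$ for the associated operators, and put
\[
 \eta_j=r_j^{-\ep}+|\lambda|\,r_{j+1}^2,\qquad \eta=R^{-\ep/2}+|\lambda|R^2\le2 .
\]
The radii grow geometrically, so $\sum_j\eta_j\le C\eta$.

An inner rotation hardly affects an outer current. Indeed, let $i<j$. Expand $Q_i$ and $G_i$ by \eqref{defs}, and apply \eqref{Jgrad} to $J_j$ with $b=1$. Every cluster which contributes to $[Q_i,J_j]$ or $[G_i,J_j]$ contains a site with $|x|<r_{i+1}/2$ and a site with $|x|>r_j$. Its diameter is then at least $r_j/2$, and \eqref{cluster} gives
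\begin{equation}\label{cross}
 \|[Q_i,J_j]\|+\|[G_i,J_j]\|\le C\,r_{i+1}^2\,r_j^{-p}\qquad(i<j).
\end{equation}
Similarly $\|[Q_i,\Phi]\|+\|[G_i,\Phi]\|\le Cr_{i+1}^2$. No such estimate is available for $i>j$, because the currents need not be neutral. This is why both inductions below run from the outermost annulus inwards.

For $0\le i\le k$ consider the sources
\begin{equation}\label{V}
 V=\sum_{j>i}z_jJ_j,\qquad z_j\in\mathbb C,\quad|z_j|\le T .
\end{equation}
For $i\ge1$, the preceding bounds show that the operators
\[
 E_i=\ri[Q_i,V]+\ri\lambda[Q_i,\Phi],\qquad E_i'=\ri[G_i,V]+\ri\lambda[G_i,\Phi]
\]
satisfy
\begin{equation}\label{Ebound}
 \|E_i\|+\|E_i'\|\le CT\eta_i .
\end{equation}

\begin{lemma}\label{lemfree}
There is a constant $C_1$, independent of $\beta$, $T$, $m$, $R$ and $\lambda$, such that for $V$ as in \eqref{V} with real coefficients,
\[
 \log\omega_V(1)\le C_1\beta T^3\sum_{j>i}\Big(\frac1m+\eta_j\Big).
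\]
\end{lemma}

\begin{proof}
For $i=k$ we have $V=0$ and there is nothing to prove. Let $V$ be as in \eqref{V} with $i\ge1$, and switch on the next source $sJ_i$, where $s$ is real and $|s|\le T$. Let $\bra\cdot\ket$ be the state $\omega_{V+sJ_i}/\omega_{V+sJ_i}(1)$. Stationarity \eqref{stat}, applied to $Q_i$ and to $G_i$, gives
\begin{align*}
 \bra J_i\ket+s\,\bra\ri[Q_i,J_i]\ket+\bra E_i\ket&=0,\\
 \bra\ri[G_i,H]\ket+s\,\bra\ri[G_i,J_i]\ket+\bra E_i'\ket&=0 .
\end{align*}
Insert \eqref{double} in the first equation, and use the second to eliminate $\bra\ri[G_i,H]\ket$:
\[
 \bra J_i\ket=-\bra E_i\ket-s\,\bra S_i\ket+\frac{s^2}2\bra\ri[G_i,J_i]\ket+\frac s2\bra E_i'\ket .
\]
By \eqref{small} and \eqref{Ebound}, $|\bra J_i\ket|\le C_1T^2(1/m+\eta_i)$. On the other hand, Lemma \ref{lemsource}(a) gives
\[
 \frac d{ds}\log\omega_{V+sJ_i}(1)=-\beta\bra J_i\ket .
\]
Integrating from $0$ to $s$ proves the statement for $i-1$ from that for $i$.
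\end{proof}

We now fix
\begin{equation}\label{m}
 m=\max(1,C_1\beta T^3).
\end{equation}
The $J_j$ are self-adjoint, so $\re V=\sum_{j>i}(\re z_j)J_j$. For all complex sources \eqref{V}, the lemma gives
\begin{equation}\label{Z}
 \omega_{\re V}(1)\le e^{C\beta T^3}\,e^{k-i}.
\end{equation}
A source of any prescribed strength $T$ therefore costs only a factor $e$ per annulus, provided the annuli are wide enough.

\subsection{The power law}

\begin{proof}[Proof of Theorem \ref{thpower}(i)]
Normalise $a(A)=\|B\|=1$, put $O=AB$, and choose $T=e^2/\nu_0$. The letter $K$ denotes constants with the dependence allowed in the theorem. For $0\le i\le k$, with $V$ as in \eqref{V}, define the linear functionals
\[
 F_i=\frac{\p^{\,k-i}}{\p z_{i+1}\cdots\p z_k}\,\omega_V\Big|_{z=0}.
\]
Thus $F_k=\omega$. Cauchy's inequality on the polydisc of radius $T$, with \eqref{bern} and \eqref{Z}, gives
\begin{equation}\label{F0}
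 |F_0(O)|\le K(e/T)^k .
\end{equation}

We next relate $F_i$ to $F_{i-1}$. The identity \eqref{ward} with $G=Q_i$ has $W=J_i+E_i$. It can be written as
\begin{equation}\label{step}
 \ri\nu\,\omega_V(O)+\p_{J_i}\omega_V(O)=\omega_V\big(\ri\nu O-\ri[Q_i,O]\big)-\p_{E_i}\omega_V(O).
\end{equation}
Since $\delta(A)=\ri\nu A$, the estimate \eqref{act} gives $\|\ri\nu O-\ri[Q_i,O]\|\le C\eta$. By \eqref{bern}, \eqref{Ebound} and \eqref{Z}, the right side of \eqref{step} is at most $K\eta\,e^{k-i}$ in modulus on the polydisc. The left side is entire in $z_{i+1},\ldots,z_k$. Taking its mixed derivative at the origin, we get
\[
 \big|\ri\nu F_i(O)+F_{i-1}(O)\big|\le K\eta\,(e/T)^{k-i}.
\]

Put $u_i=|\nu|^{i-k}|F_i(O)|$. Our choice of $T$ ensures $e/(T|\nu|)\le1/e$. The last inequality and \eqref{F0} become
\[
 u_i\le u_{i-1}+K\eta\,e^{-(k-i)},\qquad u_0\le Ke^{-k}.
\]
Summing over $i$ and using \eqref{kbound},
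\[
 |\omega(AB)|=u_k\le K(e^{-k}+\eta)\le K\big(R^{-1/(4m)}+R^{-\ep/2}+|\lambda|R^2\big).
\]
By \eqref{m}, both $1/(4m)$ and $\ep/2$ are at least $c\nu_0^3/(1+\beta)$. This is \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thpower}(ii)]
Repeat the construction with $\lambda=0$, $T=e/\theta$, $m$ as in \eqref{m}, $M=2e^m$ and $r_j=10rM^{j-1}$. A cluster now has diameter at most $4r<r_j/2$. The commutators in \eqref{cross} therefore vanish, and $E_i=E_i'=0$. Lemma \ref{lemfree} holds without the terms $\eta_j$, and Cauchy's inequality gives $\|F_0\|\le(e/T)^k=\theta^k$.

The observable $\delta^{i-1}(A)$ is supported in $\{|x|\le ir\}$. Every term of $Q$ which meets this set has $|x_X|\le(i+1)r\le r_i$, and $Q_i$ commutes with $B$. Hence $\ri[Q_i,\delta^{i-1}(A)B]=\delta^i(A)B$. Taking the mixed derivative of \eqref{ward} now gives the exact relation
\[
 F_i\big(\delta^i(A)B\big)=-F_{i-1}\big(\delta^{i-1}(A)B\big).
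\]
Thus $\omega(\delta^k(A)B)=(-1)^kF_0(AB)$, which proves \eqref{powerk}.
\end{proof}

\section{Conclusion}

For two-dimensional quantum spin systems, the absence of continuous symmetry breaking at positive temperature follows from the conservation law and the short range of the two interactions alone. The same is true of the algebraic decay of charged correlations. Neither an on-site action, nor commuting charge densities, nor compactness of the group plays a role. The one new term produced by a general charge is a time derivative, and stationarity controls it even in the presence of sources.

The exponent in \eqref{power} has the dependence on temperature predicted by spin-wave theory, but we have not tried to identify its constant with a stiffness. For small charges it is of order $|\nu|^3$, whereas spin waves suggest $\nu^2$. The difference comes from the commutator $[G_f,J_f]$, and we do not know whether it is an artefact of the proof. It would also be of interest to treat unbounded charge densities, and continuous families of local quantum channels in place of automorphisms.

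\appendix

\section{Proof of Lemma \ref{lemsource}}\label{appsource}

Write $H'=(h'_Z)$, and let $S(\psi|\varphi)$ be the relative entropy of a state $\psi$ with respect to $\varphi$. We use two results of Araki; see \cite[Sect.~5.4]{BR} and \cite[Chs.~5 and 12]{OP}.
\begin{itemize}
\item Let $\omega$ be a KMS state and $W=W^*\in\A$. The flow obtained by subtracting $\ri[W,\cdot\,]$ from the generator has a KMS state $\varphi$ such that, for some constant $b$ and all states $\psi$,
\begin{equation}\label{araki}
 S(\psi|\omega)=S(\psi|\varphi)+\beta\psi(W)+b .
\end{equation}
\item Let $S_N$ be the relative entropy of the restrictions to the box $\Lambda_N=\{|x|\le N\}$. Then $S_N$ increases to $S$ as $N\to\infty$.
\end{itemize}

We first deduce that there are self-adjoint local operators $K_n$ such that
\begin{equation}\label{approx}
 \frac{\tr(e^{-\beta K_n}O)}{\tr(e^{-\beta K_n})}\to\omega(O),\qquad [G,K_n]\to[G,H']
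\end{equation}
for all $O\in\A$ and all local $G$.

Fix a finite set $\Lambda$ and take $W=\sum_{Z\cap\Lambda\ne\emptyset}h'_Z$. The perturbed flow fixes $\A_\Lambda$ pointwise. By the KMS condition, $\varphi$ is invariant under conjugation by the unitaries of $\A_\Lambda$. It is also faithful, being a KMS state of a simple algebra. For $\Lambda_N\supset\Lambda$, its density matrix on $\Lambda_N$ therefore has the form $e^{-\beta Y_N}$, with $Y_N$ commuting with $\A_\Lambda$.

Let $W_N$ be the sum of the terms of $W$ contained in $\Lambda_N$, so that $W_N\to W$ in norm. Let $\psi_N$ be the state on $\A$ proportional to $\tr(e^{-\beta(Y_N+W_N)}\,\cdot\,)$. By the Gibbs variational principle for matrices, it minimises $S_N(\psi|\varphi)+\beta\psi(W_N)$. For $n\le N$ we thus have
\[
 S_n(\psi_N|\varphi)+\beta\psi_N(W_N)\le S_N(\omega|\varphi)+\beta\omega(W_N)\le S(\omega|\varphi)+\beta\omega(W_N).
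\]
Let $\psi$ be a weak-$*$ limit point of $\psi_N$. Letting $N\to\infty$ and then $n\to\infty$, and using \eqref{araki}, we get $S(\psi|\omega)\le S(\omega|\omega)=0$. Hence $\psi_N\to\omega$. Moreover, for $G\in\A_\Lambda$,
\[
 \big\|[G,Y_N+W_N]-[G,H']\big\|\le2\|G\|\,\|W-W_N\| .
\]
Since $\A$ is separable, a diagonal sequence with $\Lambda\uparrow\Z^d$ gives \eqref{approx}.

Now put
\[
 \omega^n_V(O)=\tr(e^{-\beta(K_n+V)}O)/\tr(e^{-\beta K_n}).
\]
For any matrix $X$ one has $\tr|e^X|\le\tr e^{\re X}$ \cite[Thm.~IX.3.1]{Bhatia}; an inequality of this type is also used in \cite{KT}. For Hermitian matrices, $\tr e^{X+Y}\le e^{\|Y\|}\tr e^X$. Both inequalities extend to $\A$ by continuity. They give the first bound in \eqref{bern} for $\omega^n_V$, as well as
\[
 e^{-\beta\|V\|}\le\omega^n_{\re V}(1)\le e^{\beta\|V\|},\qquad
 |\omega^n_{V+zW}(O)|\le e^{\beta|z|\|W\|}\,\|O\|\,\omega^n_{\re V}(1).
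\]
Cauchy's inequality on the circle $|z|=1/(\beta\|W\|)$ gives the second bound in \eqref{bern}. Property (a) follows from cyclicity of the trace. So does \eqref{ward}, with $K_n$ in place of $H'$: differentiate at $s=0$ the identity
\[
 \tr\Big(\exp\big(-\beta e^{\ri sG}(K_n+V)e^{-\ri sG}\big)\,O\Big)=\tr\big(e^{-\beta(K_n+V)}\,e^{-\ri sG}Oe^{\ri sG}\big).
\]
Inequality \eqref{bog} with $K_n$ in place of $H'$ is the usual Bogoliubov inequality \cite{MW}.

Define $\omega_V(O)$ as the limit of $\omega^n_V(O)$ along a fixed free ultrafilter. On each finite-dimensional space of perturbations these functions are entire and locally uniformly bounded. The limit is therefore entire, and the derivatives converge. Properties (a) and (b) pass to the limit. By \eqref{approx} we have $\omega_0=\omega$, and (c) and (d) hold for local $G$. They extend to $G\in\D$ by taking partial sums, using \eqref{bern}. \qed

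\section{Flows of cellular automata}\label{appqca}

Let $\gamma_s$ be a strongly continuous group of translation-invariant automorphisms, of spread at most $\ell$ for small $|s|$. We show that it is the flow of a finite-range interaction.

For small $t>0$, the span $\mathcal V_t$ of the algebras $\gamma_s(\A_{\{0\}})$, $|s|\le t$, is supported within distance $\ell$ of the origin. It is thus finite-dimensional, and it decreases as $t$ decreases. Hence $\mathcal V_{2t}=\mathcal V_t$ for some $t>0$. This space is invariant under $\gamma_s$ for $|s|\le t$, and so for all $s$. Taking products of its translates, we see that every local observable lies in a finite-dimensional invariant space of local observables. On such a space $\gamma_s$ is a continuous unitary group for the inner product $\tr(A^*B)$. It is therefore differentiable and diagonalisable. In particular, every local observable is a finite sum of local observables of definite charge.

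For finite $\Lambda$, the generator $\delta$ is a $*$-derivation from the matrix algebra $\A_\Lambda$ into the algebra of the $\ell$-neighbourhood of $\Lambda$. Such a derivation is inner, so $\delta=\ri[Q_\Lambda,\cdot\,]$ on $\A_\Lambda$, for a self-adjoint $Q_\Lambda$ supported in that neighbourhood.

Every local operator has a unique expansion $O=\sum_XO_X$, where $O_X\in\A_X$ has zero partial trace over each site of $X$. It commutes with $\A_\Lambda$ exactly when $O_X=0$ for all $X$ meeting $\Lambda$. Consequently $q_X=(Q_\Lambda)_X$ is the same for all $\Lambda$ which meet $X$. Taking for $\Lambda$ a single site of $X$ shows that $q_X=0$ unless $\diam X\le\ell$. The family $(q_X)$ is translation invariant, and hence is an interaction of finite range. Its generator agrees with $\delta$ on local observables, so its flow agrees with $\gamma_s$ on each of the finite-dimensional spaces above, and therefore everywhere.

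\end{document}
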